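\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Hr}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathrm g}
\newcommand{\h}{\mathrm h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Bifurcation of metrics with constant $Q$-curvature]{Bifurcation of metrics with constant $Q$-curvature via the Implicit Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

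\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bettiol, Piccione, and Sire that Berger metrics on spheres and complex projective spaces bifurcate infinitely often into metrics with constant $Q$-curvature and nonconstant scalar curvature. The Implicit Function Theorem, applied to radial functions on the base of the Hopf bundle, replaces variational bifurcation theory and yields branches that are smooth curves. All cases of the theorem are covered, including those with negative $Q$-curvature.
\end{abstract}

\maketitle

\section{Introduction}

The $Q$-curvature of a Riemannian manifold $(M,\g)$ of dimension $n\geq5$, which goes back to Branson~\cite{branson} and Paneitz~\cite{paneitz}, is the function
\begin{equation*}
Q_\g=\frac{1}{2(n-1)}\Delta_\g\scal_\g-\frac{2}{(n-2)^2}\|\Ric_\g\|^2+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}\scal_\g^2,
\end{equation*}
with the sign convention $\Delta_\g=-\div_\g\nabla\geq0$. Making $Q_\g$ constant within a conformal class is a fourth-order version of the Yamabe problem.

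On closed manifolds, solutions were found under positivity assumptions by Gursky and Malchiodi~\cite{gm} and by Hang and Yang~\cite{hy}. V\'etois~\cite{vetois} showed that they are unique up to scale in the conformal class of a positive Einstein metric other than the round sphere. In the opposite direction, many solutions are known on Riemannian products \cite{apr,jp} and on large finite coverings \cite{acpw}. Bettiol, Piccione, and Sire~\cite{bps} discovered that uniqueness fails near the \emph{Berger metrics} $\g_t$, which are obtained by multiplying the round or Fubini--Study metric by $t>0$ along the fibers of a Hopf bundle. Our aim is to give a simpler proof of their main result \cite[Thm.~A]{bps}:

\begin{mainthm}\label{thmA}
Let $F\to M\to B$ be a Hopf bundle with $\dim M\geq5$. For each affirmative entry of the following table, infinitely many branches of metrics with constant $Q$-curvature and nonconstant scalar curvature bifurcate from $\g_t$, at instants that tend to $0$ or $+\infty$ as indicated. For the entry ``no'', there is no bifurcation when $t$ is small.
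\end{mainthm}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
& $F\to M\to B$ & $t\searrow0$ & $t\nearrow+\infty$\\
\hline\hline
(i) & $\Ss^1\to \Ss^{2q+1}\to \C P^q$ & no & if $q\geq 6$\\
(ii) & $\Ss^3\to\Ss^{4q+3}\to \Hr P^q$ & if $q\geq1$ & if $q\geq 2$\\
(iii) & $\C P^1\to \C P^{2q+1}\to \Hr P^q$ & if $q\geq2$ & if $q\geq 3$\\
(iv) & $\Ss^7\to \Ss^{15}\to \Ss^8(1/2)$ & yes & yes\\
\hline
\end{tabular}
\end{center}
\medskip

In \cite{bps}, a branch is a sequence of solutions; here, it is a smooth curve. Each metric on it has the same $Q$-curvature as the Berger metric to which it is conformal. For large $t$, this common value is negative on $\Ss^{2q+1}$, $6\leq q\leq 9$, in (i), on $\Ss^{11}$ in (ii), and on $\C P^7$ in (iii).

A second, independent result of \cite{bps} deals with noncompact manifolds and \emph{periodic} metrics, meaning lifts of metrics on compact quotients. As a complement, we give a direct proof of the following case of it.

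\begin{mainthm}\label{thmB}
Let $(C\times N,\g\oplus\h)$ be the product of a closed manifold and a simply-connected symmetric space of noncompact or Euclidean type. If it has dimension $n\geq5$, constant $\scal\geq0$, and constant $Q>0$, then its conformal class contains infinitely many periodic metrics with constant positive $Q$-curvature, no two of which are isometric up to scale.
\end{mainthm}

This applies to $\Ss^n\setminus\Ss^k$ for $0\leq k<\frac{n-4}2$, which is \cite[Cor.~C]{bps}. Indeed, that manifold is conformal to $\Ss^{n-k-1}\times\Hr^{k+1}$, where $\scal=(n-1)(n-2k-2)$ and $Q=\frac n8(n-2k)(n-2k-4)$. The statement in \cite[Thm.~B]{bps} also allows nonconstant $Q\geq0$. That case relies on the existence theorem of \cite{hy}, and we do not simplify it.

\subsection{About the proofs}
We keep the first steps of \cite{bps}, which follow Otoba and Petean~\cite{op}. One looks for conformal factors defined on $B$, where the linearized equation is a quadratic polynomial in $\Delta_B$, and watches the larger root of this polynomial cross the spectrum. The proof in \cite{bps} then sets up a constrained variational problem, and invokes a bifurcation theorem for jumps of the Morse index \cite{sw} and a local rigidity theorem for the Yamabe problem. None of these is needed here. On \emph{radial} functions, the eigenvalues of $\Delta_B$ are simple, so the Implicit Function Theorem applies in the manner of Crandall and Rabinowitz~\cite{cr}. Differentiating the scalar curvature along the resulting curve shows that it is not constant.

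Gaining simple eigenvalues in this way is a known device. It was used for the Yamabe equation by Henry and Petean~\cite{hp}, and for equation \eqref{eq:main} by Julio-Batalla and Petean~\cite{jp}, whose work is closest in method to ours. They assume that the coefficients of the equation are positive, so that just one root is positive, and apply their results to products. This assumption fails for Berger metrics with large $t$. If $Q<0$, then \emph{both} roots run through the spectrum, and they could hit eigenvalues at the same instant. The new point is a short count, in Proposition~\ref{prop:infinite}, showing that infinitely many crossings are free of this coincidence.

The computations are also shorter. Transversality follows from scaling, and the dimensional conditions are monotone in $q$. This replaces the polynomial inequalities of \cite{bps}, as well as the separate treatment of six low-dimensional cases. Finally, we prove the entry ``no'' for arbitrary conformal factors, while \cite{bps} discusses it for functions on $B$.

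For Theorem~\ref{thmB}, we combine the covering argument of \cite{bp,bps} with a subcritical equation on one factor, as in \cite{apr}. Positivity comes from factoring the Paneitz operator, as in \cite{dhl}, and from the dual functional used in \cite{hy}. That the solutions can be taken distinct up to diffeomorphisms was first shown in \cite{acpw}, by another method.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} reduces the problem to an equation on $B$, and Section~\ref{sec:bif} constructs the branches. The proof of Theorem~\ref{thmA} is completed in Section~\ref{sec:hopf}. Section~\ref{sec:noncompact}, which is not needed for it, proves Theorem~\ref{thmB}.

\section{Preliminaries on the constant $Q$-curvature equation}\label{sec:prelim}

\subsection{Paneitz operator}
Throughout, $n\geq5$, $p=\frac{n+4}{n-4}$, and
\begin{align*}
b_n&=\frac{n^2-4n+8}{2(n-1)}=\frac{n-3}{2}+\frac{5}{2(n-1)},\\
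c_n&=\frac{n^3-4n^2+16n-16}{(n-1)^2}=n-2+\frac{11}{n-1}-\frac{3}{(n-1)^2}.
\end{align*}
Both $b_n$ and $c_n$ increase with $n\geq 5$. If $\scal_\g$ is constant, then the $Q$-curvature and the Paneitz operator of $\g$ are
\begin{equation}\label{eq:QP}
\begin{aligned}
Q_\g&=\tfrac{1}{8(n-2)^2}\big(c_n\scal_\g^2-16\|\Ric_\g\|^2\big),\\
P_\g u&=\Delta_\g^2u+\tfrac1{n-2}\div_\g\!\big((4\Ric_\g-b_n\scal_\g)\nabla u\big)+\tfrac{n-4}2Q_\g u.
\end{aligned}
\end{equation}
By \cite{branson,paneitz}, the $Q$-curvature of $\widetilde\g=u^{\frac4{n-4}}\g$ is determined by
\begin{equation}\label{eq:conf}
P_\g u=\tfrac{n-4}2\,Q_{\widetilde\g}\,u^p.
\end{equation}

Suppose also that $Q_\g$ is constant, and that $M\to B$ is a Riemannian submersion with totally geodesic fibers whose horizontal vectors are eigenvectors of $\Ric_\g$, with constant eigenvalue $\kappa$. We identify functions on $B$ with their lifts to $M$. They have horizontal gradient, and $\Delta_\g=\Delta_B$ on them. Hence, on such functions,
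\begin{equation}\label{eq:basic}
P_\g=\Delta_B^2+a\,\Delta_B+\tfrac{n-4}2Q_\g,\qquad a=\frac{b_n\scal_\g-4\kappa}{n-2}.
\end{equation}

\subsection{Berger metrics}
For a Hopf bundle, let $l=\dim F$ and $m=\dim B$, so $n=l+m$. Normalize $\g_1$ to have $\sec=1$ on spheres and $1\leq\sec\leq4$ on $\C P^{2q+1}$. Then $\g_1$ is Einstein, the fibers are totally geodesic, and planes spanned by a horizontal and a vertical vector have $\sec=1$. By O'Neill's formulae \cite[Prop.~9.70]{besse}, the Ricci tensor of $\g_t$ has eigenvalues
\begin{equation}\label{eq:ricci}
\kappa_t=\Lambda_B-2lt\quad\text{(horizontal)},\qquad \Lambda_F/t+mt\quad\text{(vertical)}.
\end{equation}
Here $\Lambda_B$ and $\Lambda_F$ are the Einstein constants of $B$ and $F$, so $\Lambda_F=0$ if $l=1$, and $\Lambda_F>0$ otherwise. Thus $\scal_t=l\Lambda_F/t+m\Lambda_B-lmt$ and $Q_t=Q_{\g_t}$ are constant on $M$, and \eqref{eq:basic} holds with a constant $a_t$. By \eqref{eq:conf}, if $u\colon B\to(0,+\infty)$ solves
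\begin{equation}\label{eq:main}
\Phi(t,u):=\Delta_B^2u+a_t\,\Delta_Bu+\tfrac{n-4}2Q_t\,(u-u^p)=0,
\end{equation}
then $u^{\frac4{n-4}}\g_t$ has constant $Q$-curvature $Q_t$. We have $\Phi(t,1)=0$ and
\begin{equation*}
\partial_u\Phi(t,1)=j_t(\Delta_B),\qquad\text{where}\quad j_t(\lambda)=\lambda^2+a_t\lambda-4Q_t.
\end{equation*}

\subsection{Radial functions}
The base $B$ is a rank one symmetric space of diameter $\pi/2$. A function on $B$ is \emph{radial} if it depends only on the distance $r$ to a fixed point or, equivalently, if it is invariant under the isotropy group of that point. The volume density in polar coordinates is $\sin^{m-1}r\,\cos^{d-1}r$, with $d=2,4,8$ for $\C P^q$, $\Hr P^q$, $\Ss^8(1/2)$. In the variable $z=\cos^2r$, this gives
\begin{equation*}
\Delta_B f(z)=-4z(1-z)f''(z)+2\big((m+d)z-d\big)f'(z).
\end{equation*}
This operator is triangular in the basis $1,z,z^2,\dots$, with distinct diagonal entries
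\begin{equation}\label{eq:mu}
\mu_k=2k(2k+m+d-2),\qquad k\geq0.
\end{equation}
Since polynomials in $z$ are dense, the radial functions in $L^2(B)$ have an orthonormal basis $(\phi_k)_{k\geq0}$ with $\Delta_B\phi_k=\mu_k\phi_k$.

\section{Bifurcation criteria using radial functions}\label{sec:bif}

We use the notion of bifurcation of \cite{bps}.

\begin{definition}\label{def:bif}
A number $t_*>0$ is a \emph{bifurcation instant} if there are $t_i\to t_*$ and nonconstant smooth positive functions $u_i\to1$ in $W^{2,2}(M)$ such that each metric $u_i^{4/(n-4)}\g_{t_i}$ has constant $Q$-curvature. These metrics form a \emph{bifurcating branch}.
\end{definition}

\subsection{Construction of a branch}
The first criterion is an instance of bifurcation from a simple eigenvalue \cite{cr}. We include the whole argument.

\begin{proposition}\label{prop:branch}
Suppose that $t_*>0$ and $k\geq1$ satisfy:
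\begin{enumerate}
\item[\rm(a)] $j_{t_*}(\mu_k)=0$ and $\frac{\dd}{\dd t}j_t(\mu_k)\big|_{t=t_*}\neq0$;
\item[\rm(b)] $j_{t_*}(\mu_i)\neq0$ for all $i\neq k$;
\item[\rm(c)] $(n-1)\mu_k\neq\scal_{t_*}$.
\end{enumerate}
Then \eqref{eq:main} has a smooth curve of solutions $(t(s),u_s)$, with $t(0)=t_*$ and $u_s=1+s\phi_k+O(s^2)$ in $C^4(B)$. For small $s\neq0$, the metric $u_s^{4/(n-4)}\g_{t(s)}$ has nonconstant scalar curvature. In particular, $t_*$ is a bifurcation instant.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the spaces of radial functions in $W^{2m+4,2}(B)$ and $W^{2m,2}(B)$. Then $X\subset C^4(B)$ is a Banach algebra, so the binomial series shows that $\Phi$ is a smooth map from a neighborhood of $(t_*,1)\in\R\times X$ to $Y$. Write $X'$ and $Y'$ for the subspaces that are $L^2$-orthogonal to $\phi_k$. Since $\Phi(t,1)=0$, the quotient
\begin{equation*}
G(s,t,w)=\tfrac1s\,\Phi\big(t,1+s(\phi_k+w)\big),\qquad w\in X',
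\end{equation*}
extends smoothly to $s=0$, with
\begin{equation*}
G(0,t,w)=j_t(\mu_k)\,\phi_k+j_t(\Delta_B)w.
\end{equation*}
By (b), and because $j_{t_*}(\mu_i)/\mu_i^2\to1$, the diagonal operator $j_{t_*}(\Delta_B)\colon X'\to Y'$ is invertible. So, by (a), $G(0,t_*,0)=0$ and the derivative of $G$ in $(t,w)$ at this point is an isomorphism $\R\times X'\to\R\phi_k\oplus Y'=Y$. The Implicit Function Theorem gives a smooth curve $(t(s),w(s))$ through $(t_*,0)$ with $G(s,t(s),w(s))=0$. For small $s$, the function $u_s=1+s(\phi_k+w(s))$ is a positive solution of \eqref{eq:main}, and it is smooth by elliptic regularity.

The scalar curvature of $e^{2f}\g$ is $e^{-2f}\big(\scal_\g+2(n-1)\Delta_\g f-(n-1)(n-2)|\nabla f|^2\big)$. Taking $f=\frac2{n-4}\log u_s$, we find that the scalar curvature of $u_s^{4/(n-4)}\g_{t(s)}$ is
\begin{equation*}
\scal_{t(s)}+\tfrac{4s}{n-4}\big((n-1)\mu_k-\scal_{t_*}\big)\phi_k+O(s^2).
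\end{equation*}
By (c), this is not constant for small $s\neq0$.
\end{proof}

\subsection{Infinitely many branches from the limiting polynomial}
To treat both ends at once, set $\varepsilon=t$ as $t\searrow0$, and $\varepsilon=1/t$ as $t\nearrow+\infty$. Multiplied by $\varepsilon$, the eigenvalues \eqref{eq:ricci} become polynomials in $\varepsilon$. Hence so are the coefficients of
\begin{equation*}
\varepsilon^2j_t(x/\varepsilon)=x^2+\varepsilon a_t\,x-4\varepsilon^2Q_t.
\end{equation*}
Its value $x^2+\overline a\,x-4\overline Q$ at $\varepsilon=0$ is the \emph{limiting polynomial} of the chosen end.

\begin{proposition}\label{prop:infinite}
Suppose that the limiting polynomial has real nonzero roots $x_-<x_+$, with $x_+>0$. Then Proposition~\ref{prop:branch} applies at a sequence of instants tending to the chosen end.
\end{proposition}

\begin{proof}
Simple roots depend smoothly on the coefficients. So, for small $\varepsilon>0$, the roots of $j_t$ are $\lambda_\pm(\varepsilon)=x_\pm(\varepsilon)/\varepsilon$, where $x_\pm(\varepsilon)$ are smooth up to $\varepsilon=0$ and $x_\pm(0)=x_\pm$. Since $\varepsilon^2\lambda'_\pm(\varepsilon)\to-x_\pm$, we may restrict to an interval $0<\varepsilon<\overline\varepsilon$ on which $\lambda_-<\lambda_+$, and on which $\lambda_\pm$ and $-\lambda_\pm'$ have the sign of $x_\pm$.

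For each large $k$, there is a unique $\varepsilon_k$ with $\lambda_+(\varepsilon_k)=\mu_k$, and $\varepsilon_k$ decreases strictly to $0$. At $\varepsilon_k$, the function $j_t(\mu_k)=(\mu_k-\lambda_+)(\mu_k-\lambda_-)$ vanishes and has $\varepsilon$-derivative $-\lambda_+'(\lambda_+-\lambda_-)\neq0$. This is (a).

We claim that (b) holds for infinitely many $k$. If not, then there is $k_0$ such that for every $k\geq k_0$ we have $\lambda_-(\varepsilon_k)=\mu_{i(k)}$ for some $i(k)\geq0$. This forces $x_->0$, so $\lambda_-'<0$ and the integers $i(k)$ increase strictly. Thus $i(k)\geq k-k_0$, and \eqref{eq:mu} gives the contradiction
\begin{equation*}
1>\frac{x_-}{x_+}=\lim_{k\to\infty}\frac{\mu_{i(k)}}{\mu_k}\geq\lim_{k\to\infty}\frac{\mu_{k-k_0}}{\mu_k}=1.
\end{equation*}

For (c), put $\sigma=\scal_t/(n-1)$. If $t$ is large, then $\sigma<0<\mu_k$. As $t\searrow0$, we use \eqref{eq:QP}, \eqref{eq:basic}, and $\|\Ric_{\g_t}\|^2\geq\scal_t^2/n\geq(n-2)\sigma^2$ to get
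\begin{equation*}
\tfrac{(n-2)^2}4\,j_t(\sigma)=2\|\Ric_{\g_t}\|^2-(n-1)\sigma^2-(n-2)\kappa_t\sigma\geq(n-3)\sigma^2-(n-2)\kappa_t\sigma.
\end{equation*}
Since $\kappa_t$ stays bounded, $\sigma$ cannot equal the root $\mu_k$ of $j_t$ once $k$ is large.
\end{proof}

\section{Hopf bundles}\label{sec:hopf}

We now prove Theorem~\ref{thmA}. For the affirmative entries, it suffices to check the hypothesis of Proposition~\ref{prop:infinite}.

\subsection{Collapsing fibers}
As $t\searrow0$, the eigenvalues \eqref{eq:ricci} multiplied by $\varepsilon$ tend to $0$ and $\Lambda_F$, so
\begin{equation*}
8(n-2)^2\,\overline Q=l\Lambda_F^2\,(lc_n-16).
\end{equation*}
In (ii) and (iv), $lc_n\geq3c_7=\frac{81}4>16$. In (iii) with $q\geq2$, $lc_n>2(n-2)\geq16$. Hence $\overline Q>0$, and the roots satisfy $x_-<0<x_+$.

\subsection{Expanding fibers}\label{sub:expand}
As $t\nearrow+\infty$, the eigenvalues \eqref{eq:ricci} multiplied by $\varepsilon$ tend to $-2l$ and $m$. Therefore $\overline a=-\rho\alpha$ and $\overline Q=\rho^2\beta/8$, where
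\begin{equation*}
\rho=\frac{lm}{n-2},\qquad \alpha=b_n-\frac8m,\qquad \beta=c_n-\frac{64}m-\frac{16}l.
\end{equation*}
The roots are $x_\pm=\frac\rho2\big(\alpha\pm\sqrt{\alpha^2+2\beta}\big)$, so it is enough to have
\begin{equation*}
\alpha>0,\qquad \alpha^2+2\beta>0,\qquad \beta\neq0.
\end{equation*}
In each family, $l$ is fixed, so $\alpha$ and $\beta$ increase with $q$. The first two conditions thus need checking only for the least $q$, and the third only where $\beta$ changes sign. The values, rounded to two decimals, confirm all three:

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|r|r|c|}
\hline
& $q$ & $(l,m)$ & $\alpha$ & $\beta$\ \ \ & $\alpha^2+2\beta$ & sign change of $\beta=\beta(q)$\\
\hline\hline
(i) & $6$ & $(1,12)$ & $4.54$ & $-9.44$ & $1.75$ & $\beta(9)=-1.95$, $\beta(10)=0.34$\\
(ii) & $2$ & $(3,8)$ & $3.25$ & $-3.26$ & $4.04$ & $\beta(3)=3.10$\\
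(iii) & $3$ & $(2,12)$ & $5.03$ & $-0.50$ & $24.25$ & $\beta(4)=4.64$\\
(iv) & & $(7,8)$ & $5.18$ & $3.48$ & $33.79$ & \\
\hline
\end{tabular}
\end{center}
\medskip

This proves every existence statement in Theorem~\ref{thmA}.

\subsection{Local rigidity for collapsing circles}
The entry ``no'' is the following.

\begin{proposition}
The Berger metrics {\rm (i)} on $\Ss^{2q+1}$, $q\geq2$, have no bifurcation instants in some interval $(0,t_0)$.
\end{proposition}

\begin{proof}
We first show that $J_t=P_{\g_t}-\frac{n+4}2Q_t$, acting on all functions on $M$, is injective for small $t$. As $\Lambda_F=0$, the eigenvalues \eqref{eq:ricci} are bounded for $t\leq1$. If $J_t\psi=0$, then integration by parts gives $\|\Delta\psi\|^2\leq K(\|\nabla\psi\|^2+\|\psi\|^2)$ in $L^2(M,\g_t)$, with $K$ independent of $t\leq1$. Since $\|\nabla\psi\|^2\leq\|\psi\|\,\|\Delta\psi\|$, it follows that
\begin{equation}\label{eq:low}
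\|\nabla\psi\|^2\leq(K+1)\|\psi\|^2\qquad\text{for all }\psi\in\ker J_t.
\end{equation}
The Hopf action is isometric, so averaging over the fibers preserves $\ker J_t$. The fibers have length $2\pi\sqrt t$, so functions with zero fiber averages satisfy Wirtinger's inequality $\|\nabla\psi\|^2\geq\|\psi\|^2/t$. For $t<1/(K+1)$, the kernel therefore consists of functions on $B$, where $J_t=j_t(\Delta_B)$. By \eqref{eq:low}, it is trivial unless $j_t(\mu)=0$ for one of the finitely many eigenvalues $\mu\leq K+1$ of $\Delta_B$. Each $j_t(\mu)$ is a quadratic polynomial in $t$, with leading coefficient $-\rho^2\beta/2\neq0$ by Subsection~\ref{sub:expand}. So only finitely many such $t$ have $\ker J_t\neq0$, and there are none in some interval $(0,t_0)$.

Fix $t_*\in(0,t_0)$. Because $W^{2,2}(M)\subset L^{p+1}(M)$, the map
\begin{equation*}
\Psi(t,u)=P_{\g_t}u-\tfrac{n-4}2Q_t\,|u|^{p-1}u
\end{equation*}
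is $C^1$ from $(0,+\infty)\times W^{2,2}(M)$ to $W^{-2,2}(M)$. The derivative $\partial_u\Psi(t_*,1)=J_{t_*}$ is elliptic, self-adjoint, and injective, hence invertible. By the Implicit Function Theorem, all zeros of $\Psi$ near $(t_*,1)$ have $u=1$. Suppose that $(t_i,u_i)$ were as in Definition~\ref{def:bif}. Integrating \eqref{eq:conf} shows that $\Psi(t_i,\gamma_iu_i)=0$, where $\gamma_i>0$ is given by $\gamma_i^{p-1}=\int_Mu_i\big/\int_Mu_i^p$. Since $\gamma_i\to1$, the function $u_i$ would be constant for large $i$, a contradiction.
\end{proof}

\section{Noncompact products via a subcritical equation}\label{sec:noncompact}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{eq:QP}, $Q>0$ forces $\scal>0$, and so $\scal_C>0$. Split $N=N_1\times N_2$, where $N_1$ is irreducible or $\R$, and $N_2$ may be a point. Then $N_1$ is Einstein, with constant $\kappa\leq0$. Both factors are Riemannian coverings of closed manifolds, by Borel's theorem~\cite{borel}. Let $\Sigma_0$ be such a quotient of $N_1$. Its fundamental group is infinite, finitely generated, and linear, hence residually finite. So $\Sigma_0$ has finite coverings $\Sigma_k$ with $\Vol(\Sigma_k)\to+\infty$.

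On functions of $\Sigma_k$, the Paneitz operator $P$ of $\g\oplus\h$ has the form \eqref{eq:basic}, with $a\geq b_n\scal/(n-2)>0$. Since $4b_n^2-(n-4)c_n=16n/(n-1)^2>0$, formula \eqref{eq:QP} gives $a^2>2(n-4)Q$. Thus $P=(\Delta+\nu_1)(\Delta+\nu_2)$ with $\nu_1,\nu_2>0$, and $P^{-1}$ preserves positivity by the Maximum Principle.

Let $p'=\frac{p+1}p=\frac{2n}{n+4}$. As $\dim\Sigma_k<n$, the operator $P^{-1}\colon L^{p'}(\Sigma_k)\to L^{p+1}(\Sigma_k)$ is compact. Hence
\begin{equation*}
\theta_k=\sup\Big\{\textstyle\int_{\Sigma_k}f\,P^{-1}f\;:\;\|f\|_{L^{p'}}=1\Big\}
\end{equation*}
is attained at some $f_k\geq0$, and $P^{-1}f_k=\theta_kf_k^{1/p}$. The function $u_k=\theta_k^{-1/(p-1)}f_k^{1/p}$ solves $Pu_k=u_k^p$. It is positive and smooth, by the Maximum Principle and the usual subcritical bootstrap. So $\widetilde\g_k=u_k^{4/(n-4)}(\g\oplus\h)$ is periodic, with $Q$-curvature $\frac2{n-4}$.

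Fix a bump function $\psi$ in a small ball of $\Sigma_0$, and copy it to one sheet of $\Sigma_k$. Testing with $f=P\psi/\|P\psi\|_{L^{p'}}$ bounds $\theta_k$ below by a positive constant independent of $k$. Thus $\|u_k\|_{L^{p+1}(\Sigma_k)}=\theta_k^{-1/(p-1)}$ is bounded, and $\min u_k\to0$.

Over a minimum point of $u_k$, each copy of $C$ is totally geodesic for $\widetilde\g_k$, with metric $(\min u_k)^{4/(n-4)}\g$. As $\scal_C>0$, the maximal sectional curvature of $\widetilde\g_k$, which is finite by periodicity, tends to $+\infty$. Infinitely many $\widetilde\g_k$ are therefore pairwise nonisometric. They remain so after rescaling, since they have the same nonzero $Q$-curvature.
\end{proof}

\end{document}
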